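\documentclass[10pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\GS}{{\mathbb S}}
\newcommand{\Co}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Par}{{\mathcal P}}
\newcommand{\Mul}{{\mathcal M}}
\newcommand{\Reg}{{\mathcal R}}
\newcommand{\Y}{{\mathscr Y}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Uniqueness of ground states and location of peaks\\
for elliptic systems with general nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
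\maketitle

\begin{abstract}
We study the system $-\Delta u+\lambda u=\kappa f(v)$,
$-\Delta v+\lambda v=\tau g(u)$ in $\R^n$, for arbitrary superlinear and
subcritical nonlinearities satisfying Nehari's monotonicity condition. First,
we prove that the ground state is unique up to translations if and only if the
ground energy is differentiable at $(\lambda,\kappa,\tau)$. Then, we show that
it is unique and nondegenerate on an open set of parameters of full measure.
For the single equation $-\Delta u+\lambda u=f(u)$, uniqueness holds for all
but countably many $\lambda$, and exceptional values do occur. As an
application, we locate the peaks of the corresponding singularly perturbed
system.
\end{abstract}

\begin{center}
\begin{minipage}{12cm}
\footnotesize
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and main results}

For small $\eps$, the peaks of the solutions to
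\begin{equation}
\tag{$P_\eps$}
-\eps^2\Delta u+V(x)u=K(x)f(u),\qquad u>0\quad\text{in $\R^n$},
\end{equation}
are modelled on the {\em ground states}, that is, the positive solutions of
least energy, of the equation with coefficients frozen at a point $z$. After a
dilation, this equation reads
\begin{equation}
\label{P0}
\tag{$P_0$}
-\Delta u+\lambda u=f(u),\qquad u>0\quad\text{in $\R^n$}.
\end{equation}
The position of the peaks is governed by the least energy $\Sigma(z)$ of the
frozen equation, the {\em ground energy function} of Wang and Zeng \cite{WZ}.
The finer parts of the theory require the ground state to be {\em unique} and
{\em nondegenerate}. This is true for powers, by Kwong's theorem \cite{K}, and
under structural conditions such as the monotonicity of a suitable logarithmic
derivative of the nonlinearity \cite{McL,ST,LRN}. Such conditions are
restrictive for a good reason: D\'avila, del Pino and Guerra \cite{DPG} found a
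sum of two subcritical powers for which \eqref{P0} has at least three decaying
radial solutions. See \cite{SZ} for recent work on two powers.

The same issues arise for the Hamiltonian system
\begin{equation}
\label{Seps}
\tag{$S_\eps$}
\begin{cases}
-\eps^2\Delta u+V(x)u=K(x)f(v), & \text{in $\R^n$},\\
-\eps^2\Delta v+V(x)v=Q(x)g(u), & \text{in $\R^n$},\\
\,\,u,\,v>0, & \text{in $\R^n$},
\end{cases}
\end{equation}
whose frozen version depends on a parameter
$\ba=(\lambda,\kappa,\tau)\in\Par:=(0,\infty)^3$:
\begin{equation}
\label{Sa}
\tag{$S_\ba$}
\begin{cases}
-\Delta u+\lambda u=\kappa f(v), & \text{in $\R^n$},\\
-\Delta v+\lambda v=\tau g(u), & \text{in $\R^n$},\\
\,\,u,\,v>0,\quad u,v\to0 & \text{as $|x|\to\infty$}.
\end{cases}
\end{equation}
Having no uniqueness theorem at their disposal, Pomponio and Squassina
\cite{PS} proved, for powers and $V\equiv1$, that $\Sigma$ is locally Lipschitz
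and that concentration at the least energy level occurs only at its Clarke
critical points. In \cite[Remark 2.1]{PS} they pose the problem of the further
regularity of $\Sigma$ for general nonlinearities, both for the equation and
for the system. They connect it with uniqueness, and they expect that $\Sigma$
may fail to be $C^1$.

It is easy to see that uniqueness implies the differentiability of the ground
energy. Our main result is the {\em converse}. Since the ground energy is
differentiable almost everywhere, this gives a uniqueness theorem with no
structural condition beyond the usual monotonicity of $f(s)/s$ and $g(s)/s$.
We also obtain nondegeneracy on an open set of full measure, and we show that
the exceptional set cannot be removed. To our knowledge these results are new
even for \eqref{P0}. Differentiability was known to force all ground states to
share certain integrals, such as the mass (cf.\ \cite{WZ,PS,DST}). The point
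here is that these integrals {\em determine} the ground state.

For an account of Hamiltonian systems we refer to \cite{BDT}. Concentration at
minima of the potential was obtained by Ramos--Soares and Ramos--Tavares
\cite{RS,RT}, and at other critical points, for $3\le n\le6$, by Ramos
\cite{R}. When $f$ and $g$ are both pure powers, uniqueness and nondegeneracy
for \eqref{Sa} have recently become available. They are quoted by Guo
\cite[Lemma 2.1 and Section 9]{G}, who uses them to construct and count
multi-peak solutions. We do not use those results.

The paper is organized as follows. In Sections \ref{dual}--\ref{main} we
introduce the variational framework and state the theorems. Section \ref{prop}
contains the comparison of two ground states and the study of the linearized
system. The proofs are completed in Section \ref{proofs}.

\subsection{The dual variational problem}
\label{dual}

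Throughout the paper $n\ge2$ and $f,g\in C^1([0,\infty))$. We assume that $f$
satisfies
\begin{equation}
\label{H1}
f(0)=f'(0)=0,\qquad sf'(s)>f(s)\ \text{ for $s>0$},\qquad
\lim_{s\to\infty}f(s)/s=\infty,
\end{equation}
that $g$ satisfies the same conditions, and that for some $p,q>1$
\begin{equation}
\label{H2}
f(s)\le C(1+s^q),\qquad g(s)\le C(1+s^p),\qquad
\tfrac1{p+1}+\tfrac1{q+1}>1-\tfrac2n.
\end{equation}
We extend $f$ and $g$ by zero to $s<0$, and denote by $F$ and $G$ their
primitives vanishing at $0$. Integrals with no domain are over $\R^n$, and
radial functions are identified with functions of $r=|x|$.

By a theorem of Busca and Sirakov \cite[Theorem 2]{BS}, the two components of a
classical solution to \eqref{Sa} are radial and strictly decreasing about a
common point. We always take this point to be the origin. They decay
exponentially, since $-\Delta(u+v)+\frac\lambda2(u+v)\le0$ outside a ball. Their
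energy is
\[
E_\ba(u,v)=\int\nabla u\cdot\nabla v+\lambda uv-\kappa F(v)-\tau G(u).
\]

We take Legendre transforms with respect to $u^2$ and $v^2$, as in Keller's
problem for the lowest eigenvalue of a Schr\"odinger operator \cite{Ke}. For
$t\ge0$, set
\[
\Phi(t)=\sup_{s\ge0}\big(\tfrac12ts^2-\tau G(s)\big),\qquad
\Psi(t)=\sup_{s\ge0}\big(\tfrac12ts^2-\kappa F(s)\big).
\]
By \eqref{H1}, these functions are convex, strictly increasing, of class $C^2$
on $(0,\infty)$, and vanish at $0$. Moreover
\begin{equation}
\label{leg}
\Phi(t)=\tau\big(\tfrac12sg(s)-G(s)\big),\quad \Phi'(t)=\tfrac12s^2
\qquad\text{for $t=\tau g(s)/s$},
\end{equation}
and similarly for $\Psi$. Let $L=-\Delta+\lambda$ and $T=L^{-1}$. For measurable
$A,B\ge0$ we define
\[
\Co(A,B)=\int\Phi(A)+\Psi(B),\qquad
\Lambda(A,B)=\big\|\sqrt A\,T\sqrt B\big\|_{L^2\to L^2}.
\]

If $A$ and $B$ are positive, continuous and vanish at infinity, then
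$\sqrt A\,T\sqrt B$ is compact and has a positive kernel. By the
Perron--Frobenius theorem, $\Lambda(A,B)$ is a simple singular value, it is the
only one with positive singular vectors, and it is strictly increasing in $A$
and $B$. In particular, $\Lambda(A,B)=1$ if and only if the system
\begin{equation}
\label{principal}
Lu=Bv,\qquad Lv=Au
\end{equation}
has a positive solution in $H^2\times H^2$. This solution is bounded and unique
up to a factor. We call it the {\em principal solution}.

The {\em potentials} of a solution $(u,v)$ to \eqref{Sa} are $A=\tau g(u)/u$ and
$B=\kappa f(v)/v$. Since $\int Au^2=\int uLv=\int Bv^2$, they satisfy
\begin{equation}
\label{cost}
\Lambda(A,B)=1,\qquad \Co(A,B)=E_\ba(u,v).
\end{equation}
We shall see that ground states minimize $\Co$ under the constraint
$\Lambda\ge1$. The advantage of this description is that two pairs of
potentials can be exchanged on any set without changing the sum of their costs.

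\subsection{Definitions and statement of the results}
\label{main}

\begin{definition}
The {\em ground energy} $m(\ba)$ is the infimum of $E_\ba$ over the solutions to
\eqref{Sa}. We denote by $\GS(\ba)$ the set of {\em ground states}, namely the
solutions centered at the origin with energy $m(\ba)$. For
$w=(u,v)\in\GS(\ba)$ we set
\[
\Gamma(w)=\Big(\int uv,\ -\int F(v),\ -\int G(u)\Big)\in\R^3.
\]
\end{definition}

\begin{definition}
A ground state $(u,v)$ is {\em nondegenerate} if the solutions in
$H^2\times H^2$ to
\begin{equation}
\label{lin}
L\phi=\kappa f'(v)\psi,\qquad L\psi=\tau g'(u)\phi
\end{equation}
are spanned by $(\partial_ju,\partial_jv)$, $1\le j\le n$. We set
\begin{align*}
\Mul&=\big\{\ba\in\Par:\ \text{$\GS(\ba)$ has more than one element}\big\},\\
\Reg&=\big\{\ba\in\Par:\ \text{$\GS(\ba)$ consists of one nondegenerate element}\big\}.
\end{align*}
\end{definition}

The central result of the paper is the following.

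\begin{theorem}
\label{T1}
Assume \eqref{H1}--\eqref{H2} and let $\ba\in\Par$. Then $\GS(\ba)\ne\emptyset$,
and:
\begin{itemize}
\item[(i)] two distinct ground states can be labelled so that each of $u_1-u_2$
and $v_1-v_2$ is positive at the origin and changes sign exactly once;
\item[(ii)] the map $\Gamma$ is injective on $\GS(\ba)$;
\item[(iii)] the ground state is unique if and only if $m$ is differentiable
at $\ba$.
\end{itemize}
\end{theorem}

\begin{theorem}
\label{T2}
Assume \eqref{H1}--\eqref{H2}. Then $\Mul$ is covered by countably many
Lipschitz images of $\R^2$. The set $\Reg$ is open, $\Par\setminus\Reg$ has
measure zero, and $m\in C^2(\Reg)$.
\end{theorem}

If $f=g$ and $\kappa=\tau$, then every solution has $u=v$, as one sees by
testing $L(u-v)=\kappa(f(v)-f(u))$ with $u-v$. Thus \eqref{Sa} contains
\eqref{P0}, and in this case \eqref{H2} is the usual Sobolev subcriticality.

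\begin{corollary}
\label{C1}
Let $f$ satisfy \eqref{H1}--\eqref{H2} with $g=f$. Then the ground state of
\eqref{P0} is unique, up to translations, for all but countably many
$\lambda>0$. It is unique and nondegenerate for $\lambda$ in an open set of full
measure. The same conclusions hold for \eqref{Sa} with $\kappa=\tau=1$, if
$g(s)=s^p$ and $f$ is any function satisfying \eqref{H1}--\eqref{H2}.
\end{corollary}

Exceptional parameters exist. This confirms the expectation of \cite{PS}.

\begin{theorem}
\label{T3}
For every $n\ge2$ there is a function $f$, satisfying \eqref{H1}--\eqref{H2}
with $g=f$, such that \eqref{P0} has two distinct radial ground states for
$\lambda=1$, and $\lambda\mapsto m(\lambda,1,1)$ is not differentiable at
$\lambda=1$.
\end{theorem}

We now return to \eqref{Seps}. Assume that $V,K,Q\in C^1(\R^n)$ lie between two
positive constants and have bounded gradients. Put
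\[
\ba(z)=(V(z),K(z),Q(z)),\qquad \Sigma(z)=m(\ba(z)),\qquad
\Y=L^2(\R^n)\cap C_0(\R^n).
\]
For the nonlinearity of Theorem \ref{T3} and $K=Q=1$, the function $\Sigma$ is
not differentiable at the points where $V=1$ and $\nabla V\ne0$.

\begin{definition}
A sequence or family of solutions $(u_\eps,v_\eps)$ to \eqref{Seps}, with
$\eps\to0$, {\em concentrates at $z$ with profile} $w\in\GS(\ba(z))$ if
$(u_\eps,v_\eps)(z_\eps+\eps\,\cdot)\to w$ in $\Y^2$ for some $z_\eps\to z$.
\end{definition}

\begin{theorem}
\label{T4}
Assume \eqref{H1}--\eqref{H2}, and let $V,K,Q$ be as above.
\begin{itemize}
\item[(i)] If concentration occurs at $z$ and $\ba(z)\notin\Mul$, then $\Sigma$
is differentiable at $z$ and $\nabla\Sigma(z)=0$.
\item[(ii)] If $\ba(z)\in\Reg$ and $z$ is an isolated zero of $\nabla\Sigma$
with nonzero local degree, then \eqref{Seps} has, for all small $\eps$, a family
of solutions concentrating at $z$.
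\item[(iii)] If $n\ge3$ and $D\ba(z)$ has rank at least two, then at most one
ground state can occur as a profile at $z$, even when $\ba(z)\in\Mul$.
\end{itemize}
\end{theorem}

\begin{remark}
Our uniqueness results concern least energy solutions and say nothing about
positive solutions of higher energy, such as those in \cite{DPG}. For general
$f\ne g$ we do not know whether $\Mul$ meets every line
$\{\kappa,\tau\text{ fixed}\}$ in a countable set. For two pure powers the
scalings act transitively on $\Par$, so that Theorem \ref{T2} gives $\Reg=\Par$,
in agreement with the results quoted in \cite{G}.
\end{remark}

\begin{remark}
Exchanging pieces of two minimizers is the idea behind Aubry's crossing lemma
\cite{AL}. Here it has to be combined with a connectedness argument, because
ground states are only constrained minimizers. Lemma \ref{zeros} adapts an
argument of Leighton and Nehari \cite{LN}, and Lemma \ref{ratio} is a basic
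instance of total positivity \cite{Ka}. In Section \ref{linear} we play one sign
change against orthogonality relations, as in Frank and Lenzmann \cite{FL}. The
use of Sard's theorem is in the spirit of \cite{SaT}, and the proof of Theorem
\ref{T4}(ii) follows the classical reduction of \cite{FW,Li}.
\end{remark}

\section{Properties of the ground states}
\label{prop}

Whenever $\ba$ is fixed, we replace $f,g$ by $\kappa f,\tau g$, and thus assume
that $\ba=(\lambda,1,1)$.

\subsection{Existence, compactness and semiconcavity}

\begin{proposition}
\label{exist}
We have $\GS(\ba)\ne\emptyset$ and
$m(\ba)=\min\{\Co(A,B):\Lambda(A,B)\ge1\}$.
\end{proposition}

\begin{proof}
The infimum $m_*$ on the right is finite, as one sees by taking large multiples
of the indicator function of a ball. By \eqref{cost}, it suffices to find a
solution to \eqref{Sa} with energy $m_*$.

{\em Step 1: existence of a minimizer.}
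By the Brascamp--Lieb--Luttinger inequality \cite{BLL}, the integral
$\int\sqrt A\,h\,T(\sqrt B\,k)$ does not decrease when the nonnegative functions
$A,B,h,k$ are replaced by their symmetric decreasing rearrangements. Hence there
is a radial nonincreasing minimizing sequence $(A_j,B_j)$. Put
\[
\alpha=\tfrac n2-\tfrac n{p+1},\qquad \beta=\tfrac n2-\tfrac n{q+1},
\]
so that $\alpha+\beta<2$ by \eqref{H2}. We have
$\Phi(A_j)+\Psi(B_j)\le C|x|^{-n}$. Moreover $\Phi(t)\ge ct^{(p+1)/(p-1)}$ and
$\Psi(t)\ge ct^{(q+1)/(q-1)}$ for large $t$. Therefore
\begin{equation}
\label{bounds}
\begin{gathered}
A_j\le C(1+|x|^{-2\alpha}),\qquad B_j\le C(1+|x|^{-2\beta}),\\
\sup\nolimits_j(A_j+B_j)(x)\to0\quad\text{as $|x|\to\infty$}.
\end{gathered}
\end{equation}
By Helly's theorem we may assume that $(A_j,B_j)\to(A,B)$ a.e.

Choose $\theta\in(0,1)$ with $2\theta>\alpha$ and $2-2\theta>\beta$. Then
$T^\theta$ maps $L^2$ into $H^{2\theta}$, which embeds into $L^2\cap L^{p_1}$ for
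some $p_1>p+1$, with compact embedding on balls. By \eqref{bounds},
$\sqrt{A_j}\to\sqrt A$ in $L^s_{\rm loc}$ for all $s<n/\alpha$, and in particular
for $\frac1s=\frac12-\frac1{p_1}$. H\"older's inequality and the uniform decay
show that $\sqrt{A_j}\,T^\theta$ converges in norm to the compact operator
$\sqrt A\,T^\theta$. The same is true for $\sqrt{B_j}\,T^{1-\theta}$. Hence
$\sqrt{A_j}\,T\sqrt{B_j}$ converges in norm. By Fatou's lemma, $(A,B)$ is a
minimizer. We have $\Lambda(A,B)=1$, since otherwise dividing $A$ and $B$ by
$\Lambda$ would lower the cost.

{\em Step 2: the Euler--Lagrange equations.}
Let $h,k\ge0$ be radial nonincreasing singular vectors for the singular value
$1$. Then $u=T(\sqrt Bk)\in H^{2\theta}$ and $v=T(\sqrt Ah)\in H^{2-2\theta}$ are
positive, radial and nonincreasing. They solve \eqref{principal}, and
$\int Au^2=\int Bv^2<\infty$. Consider the concave functional
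\[
\mathcal G(A',B')=\int A'u^2-\int (Bv)^2/B'\qquad(0/0=0),
\]
on the convex set where both integrals and $\Co$ are finite. Testing with
$Bv/\sqrt{B'}$ shows that $\mathcal G\ge0$ implies $\Lambda(A',B')\ge1$.
Moreover $\mathcal G(A,B)=0$, and $\mathcal G$ becomes positive if we add to $A$
the indicator function of an annulus. By the multiplier rule for convex
problems, $(A,B)$ minimizes $\Co-\frac12\gamma^2\mathcal G$ for some
$\gamma\ge0$. Since $A\not\equiv0$, we have $\gamma>0$, and we may normalize
$(u,v)$ so that $\gamma=1$.

Pointwise minimization in $A'$ and \eqref{leg} give $A=g(u)/u>0$. The same
argument with the roles reversed shows that $B>0$. Then pointwise minimization
in $B'$ gives $\Psi'(B)=v^2/2$, that is $B=f(v)/v$. Thus $u=Tf(v)$ and
$v=Tg(u)$.

{\em Step 3: boundedness.}
Fix $0<\delta<2-\alpha-\beta$. Since $u\in L^{p+1}$ and $v\in L^{q+1}$ are
nonincreasing, the estimates
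\[
u\le C\big(1+|x|^{\alpha-n/2+i\delta}\big),\qquad
v\le C\big(1+|x|^{\beta-n/2+i\delta}\big)
\]
hold for $i=0$. Recall that $T(|x|^{-s})\le C(1+|x|^{-s'})$ whenever $0<s<n$ and
$s'>s-2$. By \eqref{bounds} and \eqref{principal}, the estimates for $i$ imply
those for $i+1$ near the origin, as long as both exponents are negative. After
finitely many steps one of $u,v$ is bounded. Then so is the other, because
$u=Tf(v)$ and $v=Tg(u)$. Hence $(u,v)$ is a classical solution to \eqref{Sa},
and its energy is $m_*$ by \eqref{cost}.
\end{proof}

We shall use Proposition \ref{exist} in the following form. For $A,B>0$ and a
pair $\eta=(\eta_1,\eta_2)$ of positive functions for which the integrals are
finite, let
\[
\D_{A,B}(\eta)=\int\frac{\eta_1^2}A+\int\frac{\eta_2^2}B-2\int\eta_1T\eta_2 .
\]
If $\D_{A,B}(\eta)\le0$, then $\Lambda(A,B)\ge1$, with strict inequality if
$\D_{A,B}(\eta)<0$. Therefore
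\begin{equation}
\label{test}
\begin{aligned}
\D_{A,B}(\eta)\le0\ &\Longrightarrow\ \Co(A,B)\ge m(\ba),\\
\D_{A,B}(\eta)<0\ &\Longrightarrow\ \Co(A,B)> m(\ba).
\end{aligned}
\end{equation}

\begin{lemma}
\label{support}
For every $w\in\GS(\ba)$ there is a $C^2$ function $m_w$, defined near $\ba$,
such that $m\le m_w$, $m_w(\ba)=m(\ba)$ and $\nabla m_w(\ba)=\Gamma(w)$.
\end{lemma}

\begin{proof}
Let $A,B$ be the potentials of $w=(u,v)$ and let $\chi$ be the indicator
function of the unit ball. Put $N=\int Au^2=\int Bv^2$ and
$N_1=\int\chi Au^2$. For $\ba'=(\lambda',\kappa',\tau')$ near $(\lambda,1,1)$ we
apply \eqref{test}, at $\ba'$, to
\[
A'=\tau'(1+\sigma\chi)A,\qquad B'=\kappa'B,\qquad \eta=(Au,Bv).
\]
The equation $\D_{A',B'}(\eta)=0$ reads
\[
\frac1{\tau'}\Big(N-\frac{\sigma N_1}{1+\sigma}\Big)+\frac N{\kappa'}
=2\int Au\,(-\Delta+\lambda')^{-1}(Bv).
\]
It defines a smooth function $\sigma(\ba')$ which vanishes at $\ba$. At that
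point, $N_1\,d\sigma=2(\int uv)\,d\lambda'-N\,d\kappa'-N\,d\tau'$. Hence
\[
m(\ba')\le m_w(\ba'):=\tau'\int\Phi\big((1+\sigma\chi)A\big)+\kappa'\int\Psi(B),
\]
where $\Phi,\Psi$ correspond to $\ba$. By \eqref{leg} we have
$\int\Phi(A)=\frac N2-\int G(u)$, $\int\Psi(B)=\frac N2-\int F(v)$ and
$\int\chi A\Phi'(A)=\frac{N_1}2$. This gives $\nabla m_w(\ba)=\Gamma(w)$.
\end{proof}

A dilation shows that $m(t\ba)=t^{1-n/2}m(\ba)$ for $t>0$. Comparing with
$m_w(t\ba)$ at $t=1$, we obtain the Poho\v zaev identity
\begin{equation}
\label{poho}
\ba\cdot\Gamma(w)=\big(1-\tfrac n2\big)m(\ba),\qquad\text{for all $w\in\GS(\ba)$}.
\end{equation}

\begin{proposition}
\label{compact}
If $\ba_j\to\ba$ and $w_j\in\GS(\ba_j)$, then a subsequence of $(w_j)$ converges
in $\Y^2$ to an element of $\GS(\ba)$. Moreover, for every compact subset of
$\Par$ there are $C,\delta>0$ such that
\begin{equation}
\label{semi}
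m(\ba')\le m(\ba)+\Gamma(w)\cdot(\ba'-\ba)+C|\ba'-\ba|^2
\end{equation}
whenever $\ba$ lies in that subset, $w\in\GS(\ba)$ and $|\ba'-\ba|\le\delta$. In
particular, $m$ is locally semiconcave.
\end{proposition}

\begin{proof}
By Lemma \ref{support}, $\limsup m(\ba_j)\le m(\ba)$. Hence the potentials
$(A_j,B_j)$ of $w_j=(u_j,v_j)$ satisfy \eqref{bounds}. As in Step 1 above, along
a subsequence the corresponding operators converge in norm to a compact
operator $\sqrt A\,T\sqrt B$ of norm one. Let $N_j=\int B_jv_j^2$. The unit
singular vectors $\sqrt{B_j/N_j}\,v_j$ then have a strong limit point $k\ge0$,
and $u_j/\sqrt{N_j}\to T(\sqrt Bk)>0$ in $L^2$. On the other hand, $u_j$ is
uniformly bounded on $\{|x|\ge1\}$, by \eqref{bounds} and \eqref{H1}. Hence
$N_j$ is bounded.

It follows that $w_j$ is bounded in $H^{2\theta}\times H^{2-2\theta}$, and
Step 3 gives a uniform $L^\infty$ bound. By \eqref{bounds}, the exponential
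decay is uniform as well. Elliptic estimates now give convergence in $\Y^2$ of
a subsequence. The limit is nontrivial, because its potentials have
$\Lambda=1$. Its energy is at most $m(\ba)$, so it is a ground state.

By this compactness, the quantity $N_1$ in the proof of Lemma \ref{support}, and
the values of $A$ on the unit ball, stay in compact subsets of $(0,\infty)$ when
$\ba$ ranges over a compact set. Thus the functions $m_w$ are defined on balls
of a fixed radius and are uniformly bounded in $C^2$. This proves \eqref{semi}.
\end{proof}

\subsection{Three lemmas on radial functions}

Let $e_0$ and $e_\infty$ be positive radial solutions of $Le=0$ for $r>0$, the
first regular at the origin and the second decaying at infinity. We normalize
them by $r^{n-1}(e_0'e_\infty-e_0e_\infty')=1$. For a radial $\phi\in H^2$ put
\[
X_\phi(r)=\int_0^re_0\,L\phi\,s^{n-1}ds,\qquad
Y_\phi(r)=\int_r^\infty e_\infty\,L\phi\,s^{n-1}ds.
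\]
Variation of constants gives
\begin{equation}
\label{XY}
\phi=e_\infty X_\phi+e_0Y_\phi,\qquad
\Big(\frac\phi{e_\infty}\Big)'=\frac{Y_\phi}{r^{n-1}e_\infty^2},\qquad
\Big(\frac\phi{e_0}\Big)'=-\frac{X_\phi}{r^{n-1}e_0^2}.
\end{equation}

\begin{lemma}
\label{ratio}
Let $\omega>0$ and $h$ be radial, with $\omega,\omega h\in L^2$. If $h$ is
nondecreasing and not constant, then $T(\omega h)/T\omega$ is strictly
increasing.
\end{lemma}

\begin{proof}
By \eqref{XY}, the derivative of the quotient at $r$, multiplied by
$r^{n-1}(T\omega)^2$, equals
\[
\int_0^r\!\!\int_r^\infty e_0(s)e_\infty(t)\,\omega(s)\omega(t)
\big(h(t)-h(s)\big)(st)^{n-1}\,dt\,ds>0. \qedhere
\]
\end{proof}

\begin{lemma}
\label{zeros}
Let $b_1,b_2$ be radial, positive, bounded and continuous. Let
$(\phi,\psi)\ne(0,0)$ be a radial solution in $H^2\times H^2$ to
$L\phi=b_2\psi$, $L\psi=b_1\phi$. Then $\phi(0)\psi(0)>0$ and all zeros of $\phi$
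are simple. If $\phi(\rho)=0$ and $\phi'(\rho)>0$, then
$X_\psi(\rho)<0<Y_\psi(\rho)$.
\end{lemma}

\begin{proof}
If $\phi(0)\ge0\ge\psi(0)$, the Volterra form of the equations shows that $\phi$
and $-\psi$ are nonnegative and nondecreasing. This is impossible for a
nontrivial solution in $L^2$. The same applies to $(-\phi,-\psi)$, so
$\phi(0)\psi(0)>0$.

By \eqref{XY}, the derivative of each entry of the vector
\[
\big(\phi/e_\infty,\ Y_\phi,\ -\psi/e_\infty,\ -Y_\psi\big)
\]
is a positive multiple of the next entry, in cyclic order. If all entries were
nonnegative at some radius, they would be positive and increasing afterwards,
whereas $Y_\phi(\infty)=0$. Similarly, the derivative of each entry of
\[
\big(-\phi/e_0,\ -X_\phi,\ \psi/e_0,\ X_\psi\big)
\]
is a negative multiple of the next one. Since $X_\phi(0)=0$, this vector cannot
be nonnegative at any positive radius either.

Now let $\phi(\rho)=0$ and $\phi'(\rho)\ge0$. Then
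$X_\phi(\rho)\le0\le Y_\phi(\rho)$. If $\psi(\rho)\le0$, the first vector gives
$Y_\psi(\rho)>0$, and then $X_\psi(\rho)<0$ by \eqref{XY}. If $\psi(\rho)\ge0$,
the second vector gives $X_\psi(\rho)<0$, and then $Y_\psi(\rho)>0$. If
$\phi'(\rho)$ were zero, this conclusion would hold for $(-\phi,-\psi)$ as well,
which is absurd.
\end{proof}

Reversing the sign of a function on one side of a zero creates a corner. The
next lemma removes the corner without increasing $|L\phi|$ and without
decreasing $|\phi|$.

\begin{lemma}
\label{flip}
Let $\phi\in H^2\cap C^2$ be radial and bounded, with $\phi(\rho)=0$ for some
$\rho>0$. Put $\hat\phi=\sgn(r-\rho)\,\phi$. Then there is a radial function
$\chi$ with $|\chi|\le1$ such that $\tilde\phi=T(\chi L\phi)$ satisfies
$\hat\phi\,\tilde\phi\ge\phi^2$.

If $\phi'(\rho)>0$, we can also arrange that, for some $0\le s_1<\rho<s_2$:
\begin{itemize}
\item[(a)] $\phi<0$ on $[s_1,\rho)$, $\phi>0$ on $(\rho,s_2]$, and
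$L\phi(s_1)\le0\le L\phi(s_2)$;
\item[(b)] $\chi=\sgn(r-\rho)$ and $\tilde\phi=\hat\phi$ outside $[s_1,s_2]$;
\item[(c)] $\tilde\phi\ge|\phi|$ on $[s_1,s_2]$, and $\tilde\phi(\rho)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\phi'(\rho)=0$, take $\chi=\sgn(r-\rho)$, so that $\tilde\phi=\hat\phi$.
Otherwise we may assume that $\phi'(\rho)>0$. Let $-d_1<0$ be the minimum of
$\phi/e_0$ on the nodal interval to the left of $\rho$, attained at $s_1$. Let
$d_2>0$ be its maximum on the nodal interval to the right, attained at $s_2$.
These points exist because $\phi/e_0\to0$ at infinity. The derivative of
$\phi/e_0$ vanishes at both of them, also when $s_1=0$.

The function $\phi-d_2e_0$ has a local maximum equal to zero at $s_2$, so
$L\phi(s_2)\ge0$. Similarly $L\phi(s_1)\le0$. Define $\tilde\phi=\hat\phi$
outside $[s_1,s_2]$, and
\[
\tilde\phi=\frac{d_2-d_1}{d_1+d_2}\,\phi+\frac{2d_1d_2}{d_1+d_2}\,e_0
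\qquad\text{on $[s_1,s_2]$}.
\]
On this interval, $\tilde\phi/e_0$ is the chord of $t\mapsto|t|$ over
$[-d_1,d_2]$, evaluated at $\phi/e_0$. Hence (c) holds and $\tilde\phi$ is of
class $C^1$. Finally $L\tilde\phi=\chi L\phi$, where
$\chi=(d_2-d_1)/(d_1+d_2)$ on $[s_1,s_2]$.
\end{proof}

\subsection{Two ground states cross exactly once}

Let $(u_1,v_1)$ and $(u_2,v_2)$ be distinct elements of $\GS(\ba)$, with
potentials $(A_1,B_1)$ and $(A_2,B_2)$. For $t>0$ put
\begin{align*}
\phi_t&=u_1-tu_2, & \zeta_t&=L\phi_t=B_1v_1-tB_2v_2,\\
\psi_t&=v_1-tv_2, & \xi_t&=L\psi_t=A_1u_1-tA_2u_2 .
\end{align*}
Given radial measurable functions $\chi_1,\chi_2$ with values in $[-1,1]$, we
mix the two ground states in two complementary ways:
\begin{align*}
A^\pm&=\tfrac{1\pm\chi_1}2A_1+\tfrac{1\mp\chi_1}2A_2, &
\eta_1^\pm&=\tfrac{1\pm\chi_1}2A_1u_1+\tfrac{1\mp\chi_1}2\,tA_2u_2,\\
B^\pm&=\tfrac{1\pm\chi_2}2B_1+\tfrac{1\mp\chi_2}2B_2, &
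\eta_2^\pm&=\tfrac{1\pm\chi_2}2B_1v_1+\tfrac{1\mp\chi_2}2\,tB_2v_2 .
\end{align*}
The {\em gain} $\gamma_t$ and the {\em imbalance} $\ell$ of this exchange are
\begin{align*}
\gamma_t(\chi_1,\chi_2)&=\int\chi_1\xi_t\,T(\chi_2\zeta_t)-\int\xi_t\phi_t,\\
\ell(\chi_1,\chi_2)&=\tfrac12\int\chi_1\big(\Phi(A_1)-\Phi(A_2)\big)
+\tfrac12\int\chi_2\big(\Psi(B_1)-\Psi(B_2)\big).
\end{align*}
By the convexity of $\Phi$ and $\Psi$,
\begin{equation}
\label{mixcost}
\Co(A^\pm,B^\pm)\le m(\ba)\pm\ell(\chi_1,\chi_2).
\end{equation}

\begin{lemma}
\label{exchange}
If $\gamma_t(\chi_1,\chi_2)>0$, then $\ell(\chi_1,\chi_2)\ne0$.
\end{lemma}

\begin{proof}
Let $N_i=\int A_iu_i^2=\int B_iv_i^2$. Since $(\eta,A)\mapsto\eta^2/A$ is convex,
\[
\sum_\pm\int\frac{(\eta_1^\pm)^2}{A^\pm}+\frac{(\eta_2^\pm)^2}{B^\pm}
\le2(N_1+t^2N_2).
\]
The sums $\eta_i^++\eta_i^-$ do not depend on $\chi_1,\chi_2$, while
$\eta_1^+-\eta_1^-=\chi_1\xi_t$ and $\eta_2^+-\eta_2^-=\chi_2\zeta_t$. Comparing
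with the case $\chi_1=\chi_2=1$, we get
\[
2\sum_\pm\int\eta_1^\pm T\eta_2^\pm=2(N_1+t^2N_2)+\gamma_t(\chi_1,\chi_2).
\]
Thus one of the two numbers $\D_{A^\pm,B^\pm}(\eta^\pm)$ is negative. The
assertion follows from \eqref{test} and \eqref{mixcost}.
\end{proof}

We omit the subscript $t$ when $t=1$. Since $f',g'>0$ on $(0,\infty)$, Lemma
\ref{zeros} applies to $(\phi,\psi)$, with
\[
b_1=\int_0^1g'(u_2+s\phi)\,ds,\qquad b_2=\int_0^1f'(v_2+s\psi)\,ds.
\]

\begin{lemma}
\label{ends}
Let $\phi(\rho)=0$. Let $\chi_1=\sgn(r-\rho)$, and let $\chi_2$ be the function
constructed in Lemma \ref{flip}. Then $\gamma(\chi_1,\chi_2)>0$, and
$\ell(\chi_1,\chi_2)$ has the sign of $\phi'(\rho)$.
\end{lemma}

\begin{proof}
Interchanging the two ground states leaves $\chi_1,\chi_2$ and the gain
unchanged, and reverses the signs of $\phi$ and $\ell$. So we may assume that
$\phi'(\rho)>0$. Since $\xi$ has the sign of $\phi$, Lemma \ref{flip} gives
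\[
\gamma(\chi_1,\chi_2)=\int_{\{s_1<|x|<s_2\}}|\xi|\,(\tilde\phi-|\phi|)>0 .
\]
We claim that
\begin{equation}
\label{subsol}
T\eta_2^+\ge\eta_1^+/A^+,\qquad T\eta_1^+\ge\eta_2^+/B^+ .
\end{equation}
These inequalities imply $\D_{A^+,B^+}(\eta^+)\le0$. Then $\ell\ge0$ by
\eqref{test} and \eqref{mixcost}, and so $\ell>0$ by Lemma \ref{exchange}.

The first inequality in \eqref{subsol} is just $\tilde\phi\ge\hat\phi$, because
$2T\eta_2^+=u_1+u_2+\tilde\phi$ and $2\eta_1^+/A^+=u_1+u_2+\hat\phi$.

For the second one, put $\tilde\psi=T(\chi_1\xi)$, so that
$2T\eta_1^+=v_1+v_2+\tilde\psi$. By \eqref{XY} and Lemma \ref{zeros},
\begin{align*}
\tilde\psi&=-\psi+2Y_\psi(\rho)\,e_0>-\psi&&\text{for $r\le\rho$},\\
\tilde\psi&=\psi-2X_\psi(\rho)\,e_\infty>\psi&&\text{for $r\ge\rho$}.
\end{align*}
Since $L\phi=b_2\psi$, Lemma \ref{flip}(a) gives $\psi(s_1)\le0\le\psi(s_2)$.
Hence $\tilde\psi+\psi$ is positive at $\rho$ and at $s_2$. Between these radii
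$L(\tilde\psi+\psi)=2\xi\ge0$, so it is positive there by the maximum principle.
In the same way $\tilde\psi-\psi>0$ on $[s_1,\rho]$.

We conclude that $T\eta_1^+$ is at least $v_2$ for $r<s_1$, at least
$\max\{v_1,v_2\}$ on $[s_1,s_2]$, and at least $v_1$ for $r>s_2$. In these three
regions $\eta_2^+/B^+$ equals $v_2$, a convex combination of $v_1$ and $v_2$,
and $v_1$, respectively. This proves \eqref{subsol}.
\end{proof}

\begin{proposition}
\label{cross}
The functions $\phi$ and $\psi$ have the same strict sign at the origin. Each of
them has exactly one zero, and this zero is simple.
\end{proposition}

\begin{proof}
Suppose that $\phi$ has two consecutive zeros $\rho_1<\rho_2$. We may assume that
$\phi>0$ between them. We shall connect the exchanges given by Lemma \ref{ends}
at $\rho_1$ and $\rho_2$ through exchanges of positive gain.

For $\rho\in[\rho_1,\rho_2]$ let $t=t(\rho)=u_1(\rho)/u_2(\rho)$, so that
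$\phi_t(\rho)=0$. Let $\mathcal Z$ be the set of pairs $(\rho,\chi_2)$ such that
$\chi_2$ is radial, $|\chi_2|\le1$, and
\begin{equation}
\label{Z}
\sgn(r-\rho)\,\phi_t\;T(\chi_2\zeta_t)\ge\phi_t^2\qquad\text{in $\R^n$}.
\end{equation}
With the weak$^*$ topology of $L^\infty$ on the second factor, $\mathcal Z$ is
compact, since both sides of \eqref{Z} are pointwise continuous in
$(\rho,\chi_2)$. Its fibers over $[\rho_1,\rho_2]$ are convex, and they are
nonempty by Lemma \ref{flip}. Hence $\mathcal Z$ is connected.

For each $(\rho,\chi_2)\in\mathcal Z$ there is $\chi_1$ with
$\gamma_t(\chi_1,\chi_2)>0$. Indeed, put $\tilde\phi=T(\chi_2\zeta_t)$ and
$\chi_1=\sgn(\xi_t\tilde\phi)$. Then
\[
\gamma_t(\chi_1,\chi_2)=\int|\xi_t|\big(|\tilde\phi|-|\phi_t|\big)
+\int\big(|\xi_t\phi_t|-\xi_t\phi_t\big),
\]
and both integrands are nonnegative by \eqref{Z}. There are two cases.
\begin{itemize}
\item If $\rho$ is an endpoint, then $t=1$ and $\rho$ is a simple zero of
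$\phi$. Near $\rho$, condition \eqref{Z} says that $\tilde\phi\ge|\phi|$ or that
$-\tilde\phi\ge|\phi|$. Since $\tilde\phi\in C^1$, we get $\tilde\phi(\rho)\ne0$,
and the first integral is positive.
\item If $\rho_1<\rho<\rho_2$, then $t>1$. At the first zero of $\phi_t$ in
$(\rho_1,\rho_2)$ we have $\xi_t=tu_2(A_1-A_2)>0$, because $u_1>u_2$ there.
Immediately to the left of that zero, $\xi_t\phi_t<0$. So the second integral is
positive.
\end{itemize}

For fixed $(\rho,\chi_2)\in\mathcal Z$, the set of $\chi_1$ with positive gain is
therefore nonempty and convex. By Lemma \ref{exchange}, $\ell(\cdot,\chi_2)$ has
a constant sign on it, which we denote by $\sigma(\rho,\chi_2)$. For fixed
$\chi_1$, both the gain and the imbalance are continuous in $(\rho,\chi_2)$.
Hence $\sigma$ is locally constant, and so it is constant on $\mathcal Z$. But by
Lemma \ref{ends} it takes the value $+1$ over $\rho_1$ and the value $-1$ over
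$\rho_2$, a contradiction.

Thus $\phi$ has at most one zero, and by symmetry so has $\psi$. If one of them
had no zero, then both would have the same constant sign, since
$\phi=T(b_2\psi)$ and $\psi=T(b_1\phi)$. The two pairs of potentials would be
strictly ordered, contrary to $\Lambda(A_1,B_1)=\Lambda(A_2,B_2)$. The remaining
assertions are contained in Lemma \ref{zeros}.
\end{proof}

\subsection{The vector $\Gamma$ determines the ground state}

We say that $(A,B)$ is a {\em critical pair} if $A$ and $B$ are positive,
continuous, radial, nonincreasing and vanish at infinity, and $\Lambda(A,B)=1$.
The potentials of a ground state form a critical pair. If $(u,v)$ is the
principal solution of a critical pair, we set
\[
\mu(A,B)=\frac{\int uv}{\int Au^2}=\frac{\int uv}{\int Bv^2}.
\]
A radial function is said to be {\em of type} $(+,-)$ if it is nonnegative inside
some ball and nonpositive outside.

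\begin{lemma}
\label{mono}
If $(u,v)$ is the principal solution of a critical pair, then $Tu/u$ and $Tv/v$
are nondecreasing and not constant.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $y=Tu/u$. It is not constant, because $L$
has no eigenfunctions in $L^2$. Lemma \ref{ratio}, with $\omega=Au$ and $h=1/A$,
shows that $Tu/v$ is increasing.

Suppose that $y'<0$ on a maximal interval $(r_1,r_2)$, with
$0\le r_1<r_2\le\infty$. On this interval $v/u=y/(Tu/v)$ is decreasing, and hence
so is $Byv/u$. The function
\[
W=r^{n-1}u^2y'=r^{n-1}\big(u\,(Tu)'-u'\,Tu\big)
\]
satisfies $W'=r^{n-1}u^2(Byv/u-1)$. Therefore $W'$ cannot pass from negative to
positive values in $(r_1,r_2)$. On the other hand, $W$ is negative in this
interval and tends to zero at both ends (along a sequence if $r_2=\infty$, since
$u,Tu\in H^1$). This is a contradiction.
\end{proof}

\begin{lemma}
\label{compare}
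Let $(A,B)$ and $(\bar A,B)$ be distinct critical pairs, with $\bar A-A$ of type
$(+,-)$. Then $\mu(\bar A,B)<\mu(A,B)$. The same holds with the roles of $A$ and
$B$ interchanged.
\end{lemma}

\begin{proof}
Let $(u,v)$ be the principal solution of $(A,B)$, and let $\mu=\mu(A,B)$. The
operator
\begin{equation}
\label{markov}
P:L^2(Bv^2dx)\to L^2(Au^2dx),\qquad Pk=T(Bvk)/u,
\end{equation}
is unitarily equivalent to $\sqrt A\,T\sqrt B$, and $P^*h=T(Auh)/v$. Both $P$ and
$P^*$ fix the constants, so they have norm less than one on functions with zero
mean. By Lemma \ref{ratio}, they preserve the class of radial nondecreasing
functions.

Since $\int Au\,Tu=\int uv=\int Bv\,Tv$, the functions $Tu/u-\mu$ and $Tv/v-\mu$
have zero mean for the weights $Au^2$ and $Bv^2$, respectively. Hence the system
\[
h=Pk+Tu/u-\mu,\qquad k=P^*h+Tv/v-\mu
\]
is solved by a convergent Neumann series. By Lemma \ref{mono}, $h$ and $k$ are
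nondecreasing and not constant. Then $h$ is strictly increasing, by Lemma
\ref{ratio} applied to $Pk$. Moreover $uh,vk\in H^2$ and
\begin{equation}
\label{dot}
L(uh)=Bvk+u-\mu Bv,\qquad L(vk)=Auh+v-\mu Au.
\end{equation}

Let $\bar u,\bar v,\bar\mu,\bar h$ be the corresponding objects for $(\bar A,B)$.
The symmetry of $L$ gives
\begin{equation}
\label{S}
\int\bar Au\bar u=\int Bv\bar v=\int Au\bar u=:S>0 .
\end{equation}
We test the two equations in \eqref{dot} with $\bar v$ and $\bar u$,
respectively, and add them. This yields
\[
\int(\bar A-A)u\bar u\,h=\int(u\bar v+v\bar u)-2\mu S .
\]
Subtracting the same identity with the two pairs interchanged, we obtain
\[
2(\bar\mu-\mu)S=\int(\bar A-A)u\bar u\,(h+\bar h).
\]
The function $(\bar A-A)u\bar u$ is nontrivial, of type $(+,-)$, and has zero
integral by \eqref{S}. Since $h+\bar h$ is strictly increasing, the right-hand
side is negative.
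\end{proof}

\begin{proposition}
\label{inject}
The map $\Gamma$ is injective on $\GS(\ba)$.
\end{proposition}

\begin{proof}
Suppose that two distinct ground states have the same $\Gamma$. For a ground
state we have
\[
\int Au^2=m(\ba)+\int F(v)+\int G(u),\qquad
\int\Phi(A)=\tfrac12\int Au^2-\int G(u).
\]
Consequently
\begin{equation}
\label{equal}
\mu(A_1,B_1)=\mu(A_2,B_2),\qquad \int\Phi(A_1)=\int\Phi(A_2).
\end{equation}
The mixed pairs $(A_1,B_2)$ and $(A_2,B_1)$ therefore have cost $m(\ba)$. By
Proposition \ref{exist},
\begin{equation}
\label{mixed}
\Lambda(A_1,B_2)\le1,\qquad\Lambda(A_2,B_1)\le1 .
\end{equation}

By Proposition \ref{cross} and \eqref{H1}, we may assume that $A_1-A_2$ and
$B_1-B_2$ are of type $(+,-)$ and take both signs. For $s,t\in[0,1]$ let
\[
A_{s,t}=A_2+s(A_1-A_2)_+-t(A_1-A_2)_- .
\]
On each side of the zero of $A_1-A_2$ this is a fixed convex combination of
$A_1$ and $A_2$. Hence it is positive, continuous and nonincreasing.

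The continuous function $\Lambda(A_{s,t},B_2)$ is strictly decreasing in $t$. It
is at least $1$ for $t=0$, and at most $1$ for $t=1$ by \eqref{mixed}. Thus it
equals $1$ at a unique $t=t(s)$, which is continuous in $s$, with $t(0)=0$. Next,
$\Lambda(A_{s,t(s)},B_1)$ is at most $1$ for $s=0$ by \eqref{mixed}. It is at
least $1$ for $s=1$, because $A_{1,t}\ge A_1$. Hence there is $A_*=A_{s,t(s)}$
such that both $(A_*,B_2)$ and $(A_*,B_1)$ are critical pairs.

Since $A_1-A_*$ and $A_*-A_2$ are of type $(+,-)$, Lemma \ref{compare} gives
\[
\mu(A_1,B_1)\le\mu(A_*,B_1)<\mu(A_*,B_2)\le\mu(A_2,B_2).
\]
This contradicts \eqref{equal}.
\end{proof}

\subsection{The linearized system}
\label{linear}

\begin{proposition}
\label{kernel}
Let $(u,v)\in\GS(\ba)$. The space of solutions to \eqref{lin} is spanned by the
pairs $(\partial_ju,\partial_jv)$ and by at most one radial pair $(\phi,\psi)$.
If such a radial pair exists, then
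\begin{equation}
\label{transv}
\Big(\int u\psi+v\phi,\ \int f(v)\psi,\ \int g(u)\phi\Big)\ne(0,0,0).
\end{equation}
\end{proposition}

\begin{proof}
Put $b_1=g'(u)$ and $b_2=f'(v)$. The solutions to \eqref{lin} correspond to the
singular value $1$ of the compact operator $\mathcal T=\sqrt{b_1}\,T\sqrt{b_2}$.

On spherical harmonics of degree $l$, the operator $T$ has a positive kernel
which is strictly decreasing in $l$. For $l=1$ we have the positive solution
$(-u',-v')$. By the Perron--Frobenius theorem, $1$ is the simple top singular
value in this sector, and the norm of $\mathcal T$ is less than one for $l\ge2$.
The radial solutions form a space of dimension at most one, because a nontrivial
one has $\phi(0)\ne0$ by Lemma \ref{zeros}. It remains to prove \eqref{transv}.

{\em Step 1: $\mathcal T$ has exactly one singular value larger than $1$.}
There is at least one, since $b_1>A$ and $b_2>B$. Let $F^*,G^*$ be the convex
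conjugates of $F,G$, and consider
\[
J(\eta)=\int G^*(\eta_1)+F^*(\eta_2)-\eta_1T\eta_2,\qquad
\mathcal N(\eta)=J'(\eta)[\eta].
\]
For positive $\eta$, put $A'=\eta_1/g^{-1}(\eta_1)$ and
$B'=\eta_2/f^{-1}(\eta_2)$. Then $\mathcal N(\eta)=\D_{A',B'}(\eta)$ and
$J(\eta)=\Co(A',B')+\frac12\mathcal N(\eta)$. So \eqref{test} gives
$J\ge m(\ba)$ on $\{\mathcal N=0\}$.

We perturb $\eta^0=(g(u),f(v))$ in finitely many bounded, compactly supported
directions. With respect to such perturbations $J$ is $C^2$ and $\mathcal N$ is
$C^1$. We have $J(\eta^0)=m(\ba)$, $J'(\eta^0)=0$ and
$J''(\eta^0)=\D_{b_1,b_2}$. Moreover
$\mathcal N'(\eta^0)=(g(u)/b_1-u,\ f(v)/b_2-v)\ne0$.

If there were two singular values larger than $1$, then by density
$J''(\eta^0)$ would be negative definite on a plane of such directions. After a
small perturbation of the plane, $\mathcal N'(\eta^0)$ does not vanish on it.
The set $\{\mathcal N=0\}$ then contains a $C^1$ curve through $\eta^0$ along
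which $J$ has a strict local maximum at $\eta^0$, a contradiction.

{\em Step 2: up to a common sign, $\phi$ and $\psi$ are of type $(+,-)$.}
Let $(\sqrt{b_1}\phi_0,\sqrt{b_2}\psi_0)$ be the positive singular vectors of
$\mathcal T$. Define $P$ as in \eqref{markov} for the pair
$(b_1,b_2)/\|\mathcal T\|$, whose principal solution is $(\phi_0,\psi_0)$. By
Step 1, on radial functions with zero mean the top eigenvalue of $PP^*$ is
simple, with eigenfunction $\phi/\phi_0$.

Choose $R$ such that $\int_{\{|x|>R\}}b_1\phi_0\phi\ne0$. Let $h$ be the
indicator function of $\{|x|>R\}$ minus its mean. The normalized iterates
$(PP^*)^jh$ converge to a nonzero multiple of $\phi/\phi_0$, and they are
nondecreasing by Lemma \ref{ratio}. So we may assume that $\phi/\phi_0$ is
nonincreasing. Then so is $\psi/\psi_0$, which is a positive multiple of
$P^*(\phi/\phi_0)$. Both have zero mean, and the claim follows.

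{\em Step 3: conclusion.}
Suppose that the last two entries in \eqref{transv} vanish, that is
$\int uL\psi=\int vL\phi=0$. The function $L\phi=b_2\psi$ is of type $(+,-)$, and
by Lemma \ref{zeros} it vanishes at a single radius $\rho$. With $y=Tv/v$, Lemma
\ref{mono} gives
\[
\int v\phi=\int Tv\,L\phi=\int\big(y-y(\rho)\big)\,v\,L\phi<0 .
\]
In the same way $\int u\psi<0$. Hence the first entry is not zero.
\end{proof}

\section{Proofs of the main results}
\label{proofs}

\subsection{Proof of Theorem \ref{T1}}
Existence, (i) and (ii) are Propositions \ref{exist}, \ref{cross} and
\ref{inject}. If $m$ is differentiable at $\ba$, Lemma \ref{support} gives
$\Gamma(w)=\nabla m(\ba)$ for all $w\in\GS(\ba)$. By (ii), the ground state is
unique.

Conversely, let $\GS(\ba)=\{w\}$, $\ba_j\to\ba$ and $w_j\in\GS(\ba_j)$. Then
$\Gamma(w_j)\to\Gamma(w)$ by Proposition \ref{compact}. Inequality \eqref{semi},
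applied at $\ba$ and at $\ba_j$, gives
\begin{align*}
m(\ba_j)-m(\ba)&\le\Gamma(w)\cdot(\ba_j-\ba)+C|\ba_j-\ba|^2,\\
m(\ba_j)-m(\ba)&\ge\Gamma(w_j)\cdot(\ba_j-\ba)-C|\ba_j-\ba|^2 .
\end{align*}
Hence $m$ is differentiable at $\ba$, with $\nabla m(\ba)=\Gamma(w)$. \qed

\subsection{Proof of Theorem \ref{T2}}
By Theorem \ref{T1}, $\Mul$ is the set where the locally semiconcave function
$m$ is not differentiable. For a function of three variables, such a set is
covered by countably many Lipschitz images of $\R^2$ (see
\cite[Section 4.1]{CS}). In particular, it has measure zero.

On $\Par\times\Y_{\rm rad}^2$ consider the $C^1$ map
\[
\mathcal F(\ba,w)=\big(u-\kappa Tf(v),\ v-\tau Tg(u)\big),\qquad w=(u,v).
\]
The operator $D_w\mathcal F$ is a compact perturbation of the identity. By
Proposition \ref{kernel}, it is invertible at a ground state if and only if that
ground state is nondegenerate. At a degenerate ground state, its range is the
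kernel of the functional $(h,k)\mapsto\int hL\psi+kL\phi$. On
$\partial_\lambda\mathcal F$, $\partial_\kappa\mathcal F$ and
$\partial_\tau\mathcal F$ this functional takes the values
\[
\int u\psi+v\phi,\qquad-\int f(v)\psi,\qquad-\int g(u)\phi .
\]
By \eqref{transv}, the full differential of $\mathcal F$ is therefore onto at
every ground state.

Hence all pairs $(\ba,w)$ with $w\in\GS(\ba)$ lie on a separable
three-dimensional $C^1$ manifold of zeros of $\mathcal F$. The degenerate ones
are critical points of the projection of this manifold onto $\Par$. Sard's
theorem holds for $C^1$ maps between manifolds of the same dimension. So the
parameters admitting a degenerate ground state form a null set, and
$\Par\setminus\Reg$ has measure zero.

Finally, let $\ba\in\Reg$ and $\GS(\ba)=\{w\}$. By the implicit function theorem,
the zeros of $\mathcal F$ near $(\ba,w)$ form a $C^1$ graph
$\ba'\mapsto w(\ba')$, on which $D_w\mathcal F$ is invertible. By Proposition
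\ref{compact}, $\GS(\ba')=\{w(\ba')\}$ for $\ba'$ near $\ba$. Thus $\Reg$ is
open, and $\nabla m=\Gamma(w(\cdot))$ is of class $C^1$ on $\Reg$. \qed

\subsection{Proof of Corollary \ref{C1}}
The function $\lambda\mapsto m(\lambda,1,1)$ is locally semiconcave, so it is
differentiable outside a countable set.

Let $f=g$. At a point of differentiability, all ground states have the same
first component of $\Gamma$, by Lemma \ref{support}. The other two components are
equal to each other because $u=v$, and so they are determined by \eqref{poho}.
Uniqueness follows from Theorem \ref{T1}(ii).

Next, every solution to \eqref{lin} has $\phi=\psi$, since
$L(\phi-\psi)=-\kappa f'(u)(\phi-\psi)$. Hence the last two entries in
\eqref{transv} coincide, and the restriction of $\mathcal F$ to the parameters
$\{\kappa=\tau\}$ still has a surjective differential at ground states. By Sard's
theorem, the parameters in this plane admitting a degenerate ground state form a
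null set. This set is invariant under $\ba\mapsto t\ba$, so it meets the line
$\{\kappa=\tau=1\}$ in a one-dimensional null set. Since $\Reg$ is open, the
assertions about \eqref{P0} follow.

If $g(s)=s^p$, then multiplying $u$ by a constant and dilating reduces
\eqref{Sa} to the system with parameters
$(\lambda(\kappa^p\tau)^{-1/(p+1)},1,1)$. The energy is multiplied by a smooth
positive function of $(\kappa,\tau)$. Thus $m$ is differentiable at
$(\lambda,1,1)$ whenever $m(\cdot,1,1)$ is differentiable at $\lambda$, and
$\Reg$ is invariant under this reduction. The conclusion follows from Theorems
\ref{T1} and \ref{T2}. \qed

\subsection{Proof of Theorem \ref{T3}}
Fix a subcritical $p>1$ and a ground state $U$ of $-\Delta U+U=U^p$. Let
$S=U(0)+1$, and for $t\ge0$ put
\[
f_t(s)=s^p+t(s-S)_+^p .
\]
These functions satisfy \eqref{H1}--\eqref{H2}. Let $\Phi_t$ and $m_t$ correspond
to $f=g=f_t$ and $\ba=(1,1,1)$. By Proposition \ref{exist}, $m_t$ is
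nonincreasing in $t$. It is also upper semicontinuous. Indeed, if $A$ is the
potential of a ground state, then $\Phi_t(A)$ depends on $t$ only on a fixed
ball, so that $\int\Phi_t(A)$ is continuous in $t$.

We claim that $m_t<m_0$ for large $t$. Since $n\ge2$, the kernel of $T$ tends to
infinity at the origin. Hence there is a multiple $A$ of the indicator function
of a small ball such that $\Lambda(A,A)\ge1$ and $S^2\int A<m_0$. As
$\lim_{t\to\infty}\Phi_t(b)\le\frac12S^2b$ for every $b\ge0$, the claim follows.

Let $t_*=\inf\{t:m_t<m_0\}$. By upper semicontinuity, $m_{t_*}=m_0$. Thus $U$ is
a ground state for $f_{t_*}$. For $t>t_*$, every ground state $u_t$ satisfies
$u_t(0)>S$. Otherwise it would solve the equation with $f_0$, at an energy below
the least one.

The bounds in the proof of Proposition \ref{compact} are uniform for bounded $t$.
So, along a sequence $t\downarrow t_*$, the functions $u_t$ converge in $\Y$ to a
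solution $u_*$ for $f_{t_*}$. The pair $(u_*,u_*)$ has energy at most $m_0$, and
$u_*(0)\ge S>U(0)$. Hence $u_*$ is a second ground state. By the proof of
Corollary \ref{C1}, $m(\cdot,1,1)$ is not differentiable at $\lambda=1$. \qed

\subsection{Proof of Theorem \ref{T4}}
For $\xi\in\R^n$, write $V_{\eps,\xi}(y)=V(\xi+\eps y)$, and similarly for $K$
and $Q$. Suppose that $u,v\in H^2\cap\Y$ and $h_1,h_2\in L^2$ satisfy
\begin{equation}
\label{forced}
-\Delta u+V_{\eps,\xi}u=K_{\eps,\xi}f(v)+h_1,\qquad
-\Delta v+V_{\eps,\xi}v=Q_{\eps,\xi}g(u)+h_2 .
\end{equation}
Testing the equations with $\nabla v$ and $\nabla u$, respectively, and adding
them, we find the translation identity (cf.\ \cite[Section 3.1]{PS})
\begin{equation}
\label{force}
\int h_1\nabla v+h_2\nabla u=-\eps\,\Pi,\qquad
\Pi:=\int uv\,\nabla V-F(v)\nabla K-G(u)\nabla Q,
\end{equation}
where the gradients of $V,K,Q$ are evaluated at $\xi+\eps y$.

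For solutions concentrating at $z$ with profile $w$, we take $\xi=z_\eps$ and
$h_1=h_2=0$, and let $\eps\to0$. This gives
\begin{equation}
\label{balance}
D\ba(z)^{\top}\,\Gamma(w)=0 .
\end{equation}
If $\ba(z)\notin\Mul$, then $\Gamma(w)=\nabla m(\ba(z))$, and (i) follows. Under
the assumptions of (iii), equation \eqref{balance} confines $\Gamma(w)$ to a line
through the origin. Identity \eqref{poho} confines it to a plane which does not
contain the origin. Hence $\Gamma(w)$ is determined, and so is $w$, by Theorem
\ref{T1}(ii).

To prove (ii), let $w_0=(u_0,v_0)$ be the ground state for $\ba(z)$. We first
solve \eqref{forced} for $(u,v,c)\in\Y^2\times\R^n$, with
\[
h_1=c\cdot\nabla u_0,\qquad h_2=c\cdot\nabla v_0,\qquad \int u\nabla u_0=0 .
\]
We apply $(-\Delta+V_{\eps,\xi})^{-1}$ to both equations. The resulting map is
continuous in all variables, including at $\eps=0$, and of class $C^1$ in
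$(u,v,c)$. Its partial differential is continuous in operator norm. Indeed,
$f'(v)$ and $g'(u)$ vanish at infinity, the coefficients depend continuously on
$(\eps,\xi)$ locally uniformly, and the resolvent kernels decay exponentially,
uniformly in $(\eps,\xi)$.

At $\eps=0$, $\xi=z$ and $(u,v,c)=(w_0,0)$, this differential is Fredholm of
index zero. For an element of its kernel, testing with $\nabla v_0$ and
$\nabla u_0$ gives $\frac2n\big(\int\nabla u_0\cdot\nabla v_0\big)c=0$. The
integral is positive, so $c=0$. Nondegeneracy and the orthogonality condition
then show that the kernel is trivial.

The implicit function theorem provides a solution $(u,v,c)$ which depends
continuously on $(\eps,\xi)$ near $(0,z)$. By local uniqueness and Theorem
\ref{T2}, for $\eps=0$ it consists of the ground state for $\ba(\xi)$ and $c=0$.
Therefore $\Pi=\Pi(\eps,\xi)$ is continuous and $\Pi(0,\xi)=\nabla\Sigma(\xi)$.
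By the assumption on the degree, for all small $\eps$ there are points $z_\eps$,
with $z_\eps\to z$, such that $\Pi(\eps,z_\eps)=0$.

The left-hand side of \eqref{force} is $c$ multiplied by a matrix close to
$\frac2n\big(\int\nabla u_0\cdot\nabla v_0\big){\rm Id}$. Hence
$c(\eps,z_\eps)=0$. The corresponding $u$ and $v$ are positive, because
$f,g\ge0$ and $(u,v)$ is close to $w_0$. Scaling back, we obtain solutions to
\eqref{Seps} which concentrate at $z$ with profile $w_0$. \qed

\end{document}
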